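\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{On the optimal integrability of the drift in parabolic
bilateral obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equi-continuity and existence of $L^p$-viscosity solutions of fully nonlinear parabolic bilateral obstacle problems are known when the coefficient $\mu$ of the gradient belongs to $L^q$ with $q>n+2$. The exact range of both results is determined among the Orlicz classes $\int\mu^{n+2}/W(\mu)<\infty$, where $W$ is nondecreasing and grows more slowly than any power. They hold if and only if
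\[
\int^\infty\frac{(\log\log\tau)^{n+1}}{\tau W(\tau)}\,d\tau=\infty,
\]
and the global H\"older estimate holds if and only if $W(\tau)=O(\log\tau)$. Sufficiency is deduced from an explicit modulus of continuity in terms of the distribution function of $\mu$.
\end{abstract}

\noindent{\it Keywords: fully nonlinear parabolic equations, obstacle problems, supercritical drift, Petrovsky's criterion.}

\noindent{\it 2020 MSC: 35D40, 35K55, 35R35, 35B65.}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and $\Omega_T:=\Omega\times(0,T]$. We study the problem
\begin{equation}\label{E}
\min\{\max\{u_t+F(x,t,Du,D^2u)-f,\,u-\psi\},\,u-\varphi\}=0\quad\text{in }\Omega_T,
\end{equation}
\begin{equation}\label{BC}
u=g\quad\text{on }\partial_p\Omega_T:=\ol{\Omega_T}\setminus\Omega_T.
\end{equation}
The obstacles $\varphi\le\psi$ are continuous. The operator $F$ is measurable, uniformly elliptic, and Lipschitz continuous in $Du$ with constant $\mu(x,t)$. We call $\mu$ the drift, and we ask how singular it may be.

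Bilateral problems with $F=F(D^2u)$ were treated by L.~Duque \cite{D}, and elliptic problems with unbounded ingredients by S.~Koike and S.~Tateyama \cite{KT}. For \eqref{E}, Tateyama \cite{T} proved the global equi-continuity of $L^p$-viscosity solutions, their H\"older continuity for H\"older data, and their existence under the exterior cone condition. He assumed $\mu\in L^q$ with $q>n+2$, which is the range of the weak Harnack inequality in \cite{KST}.

For linear equations in non-divergence form without obstacles, the Krylov--Safonov theory has been extended to drifts in scale-invariant Lebesgue and Morrey classes by G.~Chen \cite{C1,C2} and N.~V.~Krylov \cite{K3}. For supercritical drifts continuity may be lost; see \cite{SVZ}. A continuity result for slightly supercritical divergence-free drifts is given in \cite{I}. We are not aware of a necessary and sufficient integrability condition in non-divergence form, even without obstacles.

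Our aim is to give such a condition. The threshold lies strictly beyond the scale-invariant space $L^{n+2}$. For instance, if
\[
\mu\in L^{n+2}(\log L)^{-1}(\log\log L)^{-b},
\]
then the equi-continuity and existence theorems hold exactly for $b\le n+2$, and the H\"older estimate holds exactly for $b\le0$. If
\[
|\{\mu>\tau\}|\le A\,\tau^{-n-2}(\log\log\tau)^{n+1}\quad\text{for large }\tau,
\]
then equi-continuity and existence hold for small $A$ and fail for large $A$. We keep the whole range of integrability of $f$ allowed in \cite{T}, and in the existence theorem we weaken the cone condition to a measure density condition. The gradient estimate of \cite{T} is not considered here.

The main step is a growth lemma on the cylinder $B_m\times(-m,0]$, whose height equals its radius (Proposition \ref{growth}). If $\mu$ has bounded $L^q$ mean there, for a certain $q<n+2$, then positivity spreads with the factor $e^{-Km}$, just as for $\mu\le1$. The linear dependence of the exponent on $m$ is what gives the exact threshold.

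The proof adapts several known devices. We use Harnack chains along curves, and we average over a family of curves as is done for Hamilton--Jacobi equations with unbounded data (cf.\ \cite{Ca}). We also select a good surface and apply the maximum principle inside it. This idea goes back to Lebesgue; see \cite{Ma,BS}. The truncations that remove the obstacles are in the spirit of \cite{KT,T}, and the counterexamples use a barrier of Petrovsky's type \cite{P}.

Section 2 contains the hypotheses, the tools and the main results. We prove the modulus of continuity in Section 3 and the existence theorem in Section 4. The thresholds are identified in Section 5. The Appendix constructs the strong supersolutions used throughout.

\section{Preliminaries and main results}

We write $N:=n+2$, $z=(x,t)$, $d(z,z'):=(|x-x'|^2+|t-t'|)^{1/2}$, and
\[
Q_r:=B_r\times(-r^2,0],\quad Q_r^+:=B_r\times(-r^2,r^2),\quad \cC_r:=B_r\times(-r,0].
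\]
Translates are denoted by $Q_r(z)$ and $Q_r^+(z)$. For fixed $0<\lambda\le\Lambda$, let
\[
\cP^+(X):=\max\{-\mathrm{Tr}(AX):\lambda I\le A\le\Lambda I\},\qquad \cP^-(X):=-\cP^+(-X),
\]
\[
\cL^\pm_\mu v:=v_t+\cP^\pm(D^2v)\pm\mu|Dv|.
\]
Then $\cL^+_\mu$ is subadditive, $\cL^-_\mu$ is superadditive, and $\cL^+_\mu(-v)=-\cL^-_\mu v$. If $N/2<s<N$, a function $v\in W^{2,1}_s(Q_1)$ is H\"older continuous with respect to $d$ with exponent $2-N/s$, and $Dv\in L^{s^*}$, where $N/s^*:=N/s-1$. If $s>N$, then $Dv$ is bounded and continuous.

\begin{dfn}
A continuous function $u$ is an $L^p$-viscosity subsolution (resp., supersolution) of $G(z,u,u_t,Du,D^2u)=0$ if
\[
\lim_{r\to0}\essinf_{Q_r(z_0)}G(z,u,\eta_t,D\eta,D^2\eta)\le0
\]
\[
\Big(\text{resp., }\lim_{r\to0}\esssup_{Q_r(z_0)}G(z,u,\eta_t,D\eta,D^2\eta)\ge0\Big)
\]
whenever $\eta$ is of class $W^{2,1}_p$ near $z_0$ and $u-\eta$ has a local maximum (resp., minimum) at $z_0$. It is an $L^p$-viscosity solution if it is both.
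\end{dfn}

Let $p_1=p_1(n,\Lambda/\lambda)\in[N/2,n+1)$ be Escauriaza's exponent, as in \cite{CKS,KST,T}. Our standing hypotheses are the following. First,
\begin{equation}\label{H1}
\begin{gathered}
p_1<p<N,\qquad p<\bar p<\infty,\qquad f\in L^{\bar p}(\Omega_T),\\
0\le\mu\in L^s(\Omega_T)\quad\text{for all }s<N.
\end{gathered}
\end{equation}
We extend $f$ and $\mu$ by zero. The function $F$ is measurable, $F(z,0,O)=0$, and
\begin{equation}\label{H2}
\begin{aligned}
\cP^-(X-Y)-\mu(z)|\xi-\zeta|&\le F(z,\xi,X)-F(z,\zeta,Y)\\
&\le\cP^+(X-Y)+\mu(z)|\xi-\zeta|.
\end{aligned}
\end{equation}
The data satisfy
\begin{equation}\label{H3}
\varphi,\psi\in C(\ol{\Omega_T}),\quad g\in C(\partial_p\Omega_T),\quad \varphi\le\psi,\quad\varphi\le g\le\psi\text{ on }\partial_p\Omega_T.
\end{equation}
Finally, there are $\Theta_0,R_0>0$ such that
\begin{equation}\label{H4}
|B_r(x)\setminus\Omega|\ge\Theta_0r^n\quad\text{for }x\in\partial\Omega,\ 0<r<R_0.
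\end{equation}

Let $M$ be a bound for $|\varphi|$ and $|\psi|$, and let $\sigma$ be a common concave modulus of continuity of $\varphi,\psi,g$ with respect to $d$. By McShane's formula and truncation, we extend these three functions to $\R^{n+1}$ with the same modulus, so that $-M\le\varphi\le g\le\psi\le M$ everywhere.

\subsection{Basic properties}

We quote three known results. The first collects the standard estimates for the extremal equations without drift.

\begin{prop}[see \cite{CKS}, \cite{DKL}, and Section 2 of \cite{KST}]\label{pucci}
Let $p_1<s<\infty$. The following hold with $C=C(n,\lambda,\Lambda,s)$.

(i) Every $h\in C(\ol{Q_4})\cap W^{2,1}_{s,\rm loc}(Q_4)$ satisfies
\begin{align*}
\sup_{Q_4}h&\le\sup_{\partial_pQ_4}h+C\|(\cL_0^-h)^+\|_{L^s(Q_4)},\\
\|h\|_{W^{2,1}_s(Q_2)}&\le C\big(\|h\|_{L^\infty(Q_4)}+\|\cL^-_0h\|_{L^s(Q_4)}\big).
\end{align*}

(ii) For $\phi\in L^s(Q_4)$ there is a unique $h=:\cT\phi$ in this class with $\cL^-_0h=\phi$ a.e.\ and $h=0$ on $\partial_pQ_4$. It satisfies $\|\cT\phi\|_{W^{2,1}_s(Q_2)}\le C\|\phi\|_{L^s(Q_4)}$. If $s>N$, one may replace $Q_2$ by $Q_4$ in this estimate.
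\end{prop}

By uniqueness, $\cT\phi$ does not depend on $s$.

\begin{prop}[Krylov \cite{K1,K2}, Lin \cite{L}]\label{lower}
Let $E\subset Q_1$ with $|E|\ge\theta|Q_1|>0$. If $0\le h\in W^{2,1}_N(Q_1)$ and $\cL^+_0h\ge\one_E$ a.e., then $h(\cdot,0)\ge c(n,\lambda,\Lambda,\theta)>0$ in $B_{1/2}$.
\end{prop}

\begin{prop}[a case of Theorem 2.10 in \cite{T}]\label{bounded}
Assume \eqref{H1}--\eqref{H3}. If $\mu$ is bounded and $\Omega$ satisfies the uniform exterior cone condition, then \eqref{E}--\eqref{BC} has an $L^{\bar p}$-viscosity solution in $C(\ol{\Omega_T})$.
\end{prop}

The next facts require no integrability of $\mu$.

\begin{lem}\label{basic}
Let $s>p_1$. All viscosity notions below are in the $L^s$ sense.

(i) A continuous $u$ solves \eqref{E} if and only if $\varphi\le u\le\psi$ and $u$ is a supersolution in $\{u<\psi\}$ and a subsolution in $\{u>\varphi\}$ of
\begin{equation}\label{PDE}
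u_t+F(z,Du,D^2u)-f=0.
\end{equation}

(ii) Let $Q=O\times(t_1,t_2]$ with $O$ bounded and open, let $u,\eta\in C(\ol Q)$, and let $\eta\le u$ on $\partial_pQ$. Suppose that, in the interior of $\{u<\eta\}$, $u$ is a supersolution of $u_t+G(z,Du,D^2u)=0$, $\eta\in W^{2,1}_{s,\rm loc}$, and $\eta_t+G(z,D\eta,D^2\eta)\le0$ a.e. Then $\eta\le u$ in $Q$.

(iii) Let $U$ be continuous and $U\le c$ in an open set, where $c$ is a constant. If $U$ is a supersolution of $\cL^+_\mu U+|f|=0$ in $\{U<c\}$, then it is one in the whole set.
\end{lem}

\begin{proof}
(i) The left side of \eqref{E} lies between $u-\psi$ and $u-\varphi$. The points at which a smooth function touches $u$ from above are dense, and so are those at which one touches from below. Hence a solution satisfies $\varphi\le u\le\psi$. Given these inequalities, the supersolution condition is automatic where $u=\psi$, and elsewhere it is equivalent to that for \eqref{PDE}. The same applies to the subsolution condition and $\varphi$.

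(ii) Otherwise, for small $\e>0$, the function $u-\eta+\e/(t_2-t)$ has a negative interior minimum. Testing with $\eta-\e/(t_2-t)$ gives a contradiction.

(iii) If $\eta$ touches $U$ from below at $z_0$ and $U(z_0)=c$, then $\eta$ has a local maximum at $z_0$. Suppose that $\cL^+_0\eta\le-\delta<0$ a.e.\ in a small $Q_r(z_0)$. Then $\eta-\e(|x-x_0|^2+t_0-t)$ violates Proposition \ref{pucci}(i) for small $\e$.
\end{proof}

The following proposition replaces strong solvability of the equation with drift. It is proved in the Appendix.

\begin{prop}\label{corr}
Let $p_1<p<\hat p<N$. There are $q\in(\max\{n+1,\hat p\},N)$ and $\e_0,C>0$, depending only on $n,\lambda,\Lambda,p,\hat p$, with the following property. If a cylinder $Q$ is contained in a translate of $Q_3$, $\|\mu\|_{L^q(Q)}\le\e_0$ and $\phi\in L^{\hat p}(Q)$, then there is $w\in W^{2,1}_p(Q)\cap C(\ol Q)$ such that
\[
\cL^-_\mu w\ge|\phi|\quad\text{a.e.\ in }Q,\qquad 0\le w\le C\|\phi\|_{L^{\hat p}(Q)}.
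\]
\end{prop}

In \cite{T}, the test functions and $f$ have the same exponent. The next proposition, proved in Section 4, shows that \eqref{H1} covers that setting.

\begin{prop}\label{equiv}
Assume \eqref{H1}--\eqref{H3} and $\mu\in L^{\bar q}(\Omega_T)$, where either $\bar q>N$ and $\bar q\ge\bar p$, or $\bar q=N>\bar p$. Then an $L^{\bar p}$-viscosity solution of \eqref{E} is an $L^s$-viscosity solution for every $s>p_1$.
\end{prop}

\subsection{Main results}

We fix $\hat p:=\frac12(p+\min\{\bar p,N\})$ and the exponent $q<N$ of Proposition \ref{corr}. Set
\begin{equation}\label{mk}
m_k:=\Big(2^{k(N-q)}\int_{\{\mu>2^k\}}\mu^q\,dz\Big)^{\frac1{n+1}}\qquad(k\ge1).
\end{equation}
These numbers depend only on the distribution function of $\mu$.

\begin{thm}\label{T1}
Assume \eqref{H1}--\eqref{H4}. There are $K,C\ge1$ and $c>0$, depending only on $n,\lambda,\Lambda,p,\bar p,\Theta_0,R_0$, such that every $L^p$-viscosity solution $u\in C(\ol{\Omega_T})$ of \eqref{E}--\eqref{BC} satisfies
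\[
|u(z)-u(z')|\le C\big(M+\|f\|_{L^{\bar p}(\Omega_T)}\big)e^{-cS(r)}+2\sigma\big(e^{-cS(r)}\big)
\]
for $z,z'\in\ol{\Omega_T}$ with $r:=d(z,z')>0$, where
\[
S(r):=\sum_{k\ge1,\ 2^{-k}>r}e^{-Km_k}.
\]
In particular, the solutions are equi-continuous in $\ol{\Omega_T}$ if
\begin{equation}\label{series}
\sum_{k=1}^\infty e^{-Km_k}=\infty.
\end{equation}
\end{thm}

The theorem remains true if $K$ is increased. We fix $K$ so that it also holds with $2^{-n}\Theta_0$ in place of $\Theta_0$.

\begin{thm}\label{T2}
Assume \eqref{H1}--\eqref{H4} and \eqref{series}. Then there is $u\in C(\ol{\Omega_T})$ which satisfies \eqref{BC} and is an $L^s$-viscosity solution of \eqref{E} for every $s>p_1$.
\end{thm}

Now let $W:[0,\infty)\to[1,\infty)$ be nondecreasing, with $W(\tau)=O(\tau^\e)$ as $\tau\to\infty$ for every $\e>0$. Put
\[
I_W(\mu):=\int_{\Omega_T}\frac{\mu^{n+2}}{W(\mu)}\,dz.
\]
If $I_W(\mu)<\infty$, then $\mu\in L^s$ for all $s<N$.

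\begin{thm}\label{T3}
The following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\int_3^\infty\frac{(\log\log\tau)^{n+1}}{\tau W(\tau)}\,d\tau=\infty$.
\item[(b)] Whenever \eqref{H1}--\eqref{H4} hold and $I_W(\mu)<\infty$, the $L^p$-viscosity solutions $u\in C(\ol{\Omega_T})$ of \eqref{E}--\eqref{BC} have a modulus of continuity independent of $u$ and $F$.
\item[(c)] Whenever \eqref{H1}--\eqref{H4} hold and $I_W(\mu)<\infty$, problem \eqref{E}--\eqref{BC} has an $L^p$-viscosity solution in $C(\ol{\Omega_T})$.
\end{itemize}
Moreover, (b) holds with a H\"older modulus for all H\"older continuous $\varphi,\psi,g$ if and only if $W(\tau)=O(\log\tau)$. In both cases the modulus depends on $\mu$ only through $W$ and an upper bound for $I_W(\mu)$.
\end{thm}

The last theorem shows that, for regular distribution functions, \eqref{series} is sharp up to the value of $K$.

\begin{thm}\label{T4}
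There are $K_1,K_2>0$, with the same dependence as $K$, for which the following holds. Let $h$ be a positive $C^1$ function with $\tau h'(\tau)/h(\tau)\to0$ as $\tau\to\infty$, and consider the drifts with
\begin{equation}\label{dist}
|\{\mu>\tau\}|\le\tau^{-n-2}h(\tau)^{n+1}\quad\text{for all large }\tau.
\end{equation}

(i) If $\int^\infty e^{-K_1h(\tau)}\frac{d\tau}\tau=\infty$, then each of them satisfies \eqref{series}.

(ii) If $\int^\infty e^{-K_2h(\tau)}\frac{d\tau}\tau<\infty$, then both equi-continuity and the existence of a continuous solution fail for one of them. This happens with $\Omega=B_1$, linear $F$, $f=0$ and smooth $\varphi,\psi,g$.
\end{thm}

\begin{rem}
By Proposition \ref{equiv}, the case $W\equiv1$ of Theorem \ref{T3} contains Theorems 2.9 and 2.10 of \cite{T}. If $\mu$ belongs to weak $L^{n+2}$, with a norm of any size, then $(m_k)$ is bounded, and Theorem \ref{T1} gives the H\"older estimate for H\"older data.
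\end{rem}

\section{Global equi-continuity estimates}

For a cylinder $Q$, let $\cS_\mu(Q)$ be the set of nonnegative $U\in C(\ol Q)$ which are $L^p$-viscosity supersolutions of $\cL^+_\mu U=0$ in the interior of $Q$. Under the change $U(rx,r^2t)$, the drift becomes $r\mu(rx,r^2t)$. All constants in this section may depend on $n,\lambda,\Lambda,p,\bar p$.

\subsection{Local estimates}

We begin with two estimates which need smallness of the drift at one scale only.

\begin{lem}\label{cell}
(i) For $\theta\in(0,1]$ there are $c,\e_1>0$ such that the following holds. If $\|\mu\|_{L^q(Q_1)}\le\e_1$, $U\in\cS_\mu(Q_1)$ and $|\{U\ge1\}|\ge\theta|Q_1|$, then $U(\cdot,0)\ge c$ in $B_{1/2}$.

(ii) There are $c_2,\e_2\in(0,1)$ such that the following holds for $Q=B_3\times(0,\tau]$, $0<\tau\le1$. If $\|\mu\|_{L^q(Q)}\le\e_2$, $U\in\cS_\mu(Q)$ and $U(\cdot,0)\ge1$ in $B_1$, then $U(\cdot,\tau)\ge c_2$ in $B_{1/2}$. If $\tau=1$, this bound holds in $B_2$.
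\end{lem}

\begin{proof}
(i) Let $E:=\{U\ge1\}$. By Proposition \ref{pucci}, after scaling and a change of sign, there is $h\in W^{2,1}_{2N}(Q_1)$ with $\cL^+_0h=\one_E$, $h=0$ on $\partial_pQ_1$, $0\le h\le C_1$ and $|Dh|\le C_1$. Let $w$ be given by Proposition \ref{corr} for $\phi=\mu$, and set $\eta:=h/C_1-w\le1$. The set $\{U<\eta\}$ does not meet $E$, so $\cL^+_\mu\eta\le\mu-\cL^-_\mu w\le0$ there. Lemma \ref{basic}(ii) gives $U\ge h/C_1-C\e_1$. We conclude by Proposition \ref{lower}.

(ii) Let $\zeta:=1+8t-|x|^2$ and $v:=e^{-At}(\zeta^+)^2\in W^{2,1}_\infty(Q)$. Since $|x|^2\ge1-\zeta$, we have in $\{\zeta>0\}$
\[
e^{At}\cL^+_0v\le-A\zeta^2+(16+4n\Lambda+8\lambda)\zeta-8\lambda\le0
\]
for a large constant $A$. Also $v\le U$ on $\partial_pQ$. Proposition \ref{corr} with $\phi=\mu|Dv|$ and Lemma \ref{basic}(ii) give $U\ge v-C\e_2$, which proves the claim.
\end{proof}

For the rest of this subsection, let $m\ge1$, let $\mu\in L^q(\cC_{6m})$ be extended by zero, and set
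\[
H(z):=\sup_{r>0}\Big(\frac1{|Q_r^+|}\int_{Q_r^+(z)}\mu^q\Big)^{1/q}.
\]
This function is lower semicontinuous.

\begin{lem}\label{chain}
Let $\beta>1$, $0<\rho\le1$ and $[a,b]\subset[-5m,0]$ with $b-a\ge1$. Let $\gamma:[a,b]\to\ol{B_{3m}}$ be absolutely continuous. If $U\in\cS_\mu(\cC_{6m})$ and $U(\cdot,a)\ge1$ in $B_{\rho/2}(\gamma(a))$, then
\[
U(\gamma(b),b)\ge\exp\Big(-C\int_a^b\big(1+|\dot\gamma(t)|^2+H(\gamma(t),t)^2\big)^\beta dt\Big),
\]
where $C=C(\beta,\rho)$.
\end{lem}

\begin{proof}
Denote the integral by $\mathcal A\ge1$. We may assume that it is finite. Set
\[
G_0(t):=\big(|\dot\gamma(t)|^2+H(\gamma(t),t)^2\big)\one_{[a,b]}(t),\qquad G:=\rho^{-2}+G_0.
\]
Let $\e\in(0,\frac14]$ be a small constant. Starting from $t_0:=a$, define $r_i>0$ and $t_{i+1}$ by
\[
\int_{I_i}G\,dt=\e^2,\qquad I_i:=(t_i-r_i^2,t_i+r_i^2),\qquad t_{i+1}:=t_i+r_i^2.
\]
Then $r_i\le\e\rho$. The interval with centre $t_{i+1}$ and radius $2r_i^2$ contains $I_i$, so $r_{i+1}\le\sqrt2\,r_i$.

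We first count the steps. Let $\mathcal M$ be the uncentred maximal operator on $\R$. On $(t_i,t_{i+1})$ we have $\mathcal MG\ge\e^2/(2r_i^2)$. If $t_J<b$, the maximal inequality in $L^\beta(\R)$ therefore gives
\[
\frac{\e^2}2J\le\int_a^b\mathcal MG\,dt\le\int_a^b\big(\rho^{-2}+1+(\mathcal MG_0)^\beta\big)dt\le C\mathcal A.
\]
Hence there is $J\le C\e^{-2}\mathcal A$ with $t_J<b\le t_{J+1}$.

Let $i\le J$. By the Cauchy--Schwarz inequality, $|\gamma(t)-\gamma(t_i)|\le\e r_i$ in $I_i\cap[a,b]$. This interval has length at least $r_i^2$, so it contains a time $t$ with $r_iH(\gamma(t),t)\le\e$. The cylinder
\[
B_{3r_i}(\gamma(t_i))\times(t_i,\min\{t_{i+1},b\}]
\]
lies in $\cC_{6m}\cap Q^+_{4r_i}(\gamma(t),t)$. After scaling by $r_i$, the drift in this cylinder has $L^q$ norm at most $C\e$. We fix $\e$ so that $C\e\le\e_2$.

For $i<J$ we have $B_{r_{i+1}}(\gamma(t_{i+1}))\subset B_{2r_i}(\gamma(t_i))$. By Lemma \ref{cell}(ii) and induction, $U(\cdot,t_i)\ge c_2^i$ in $B_{r_i}(\gamma(t_i))$ for $i\le J$. One more application gives $U(\gamma(b),b)\ge c_2^{J+1}$.
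\end{proof}

Since $q<N$, the integral in Lemma \ref{chain} may be infinite for every curve ending at a given point. We shall find a cylinder whose parabolic boundary contains no such point. This is where $q>n+1$ is used.

\begin{prop}\label{growth}
For $A,\theta>0$ there is $K_0=K_0(A,\theta)$ such that the following holds for every $m\ge1$. If $U\in\cS_\mu(\cC_{6m})$,
\[
\int_{\cC_{6m}}\mu^q\,dz\le Am^{n+1}\quad\text{and}\quad
\big|\{U\ge1\}\cap\big(B_{2m}\times(-5m,-4m]\big)\big|\ge\theta m^{n+1},
\]
then $U\ge e^{-K_0m}$ in $\cC_m$.
\end{prop}

\begin{proof}
The constants below may depend on $A$ and $\theta$, but not on $m$. By the weak type maximal inequality,
\begin{equation}\label{weak}
|\{H>\tau\}|\le C\tau^{-q}m^{n+1}\quad\text{for }\tau>0.
\end{equation}

\emph{Step 1: Initial points.} Let $E$ be the set in the second hypothesis, and let $Z:=B_{3m}\times(-5m,-3m)$. For $0<\rho\le1$, Fubini's theorem gives
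\[
\int_Z\frac{|E\cap Q_\rho(z')|}{|Q_\rho|}\,dz'=|E|\ge\theta m^{n+1}.
\]
The integrand is at most $1$, and $|Z|=2|B_3|m^{n+1}$. Hence the integrand is at least $\theta':=\theta/(4|B_3|)$ on a set of measure at least $\theta m^{n+1}/2$. By \eqref{weak}, there is a constant $\tau_0$ with $|\{H>\tau_0\}|\le\theta m^{n+1}/4$. Fix $\rho$ so small that Lemma \ref{cell}(i), with $\theta'$, applies after scaling in $Q_\rho(z')$ whenever $H(z')\le\tau_0$. We obtain $Z_0\subset Z$ such that
\begin{equation}\label{start}
|Z_0|\ge\frac\theta4m^{n+1},\qquad U(\cdot,t')\ge c\ \text{ in }B_{\rho/2}(x')\ \text{ for }(x',t')\in Z_0.
\end{equation}

\emph{Step 2: Terminal points.} Let $\tilde H(x,t):=H(mx,mt)$ in $\cC_6$, and $\tilde H:=0$ elsewhere. Fix $q'\in(n+1,q)$. By \eqref{weak}, $\int\tilde H^{q'}dz\le C$. Let $\nu$ be the image of the measure $\tilde H^{q'}dz$ under the map $\pi(x,t):=\max\{|x|,|t|\}$. By the weak type maximal inequality on $\R$, there is $a\in(1,2)$ such that $\nu([a-r,a+r])\le Cr$ for all $r>0$. Since $\pi=a$ on $\partial_p\cC_a$,
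\begin{equation}\label{good}
\int_{B_r(x)\times(t-r,t)}\tilde H^{q'}dz\le Cr\quad\text{for all }(x,t)\in\partial_p\cC_a,\ r>0.
\end{equation}

\emph{Step 3: Curves.} As $q'>n+1$, we can choose $\kappa\in(\frac12,1)$ close to $\frac12$, and then $\beta>1$ close to $1$, so that
\[
2\beta(1-\kappa)<1,\qquad\delta:=1-\frac{2\beta}{q'}\big((n-1)\kappa+1\big)>0.
\]
Fix $(x,t)\in\partial_p\cC_a$. For $z'=(x',t')\in B_3\times(-5,-3)$ we have $1<t-t'<5$. Define
\[
\gamma_{z'}(t-s):=x+\Big(\frac s{t-t'}\Big)^\kappa(x'-x),\qquad0\le s\le t-t'.
\]
The first condition on $\beta$ gives $\int_{t'}^t|\dot\gamma_{z'}|^{2\beta}\le C$. Put $s_j:=5\cdot2^{-j}$ and $R_j:=B_{5s_j^\kappa}(x)\times(t-s_j,t)$. By \eqref{good}, $\int_{R_j}\tilde H^{q'}\le Cs_j^\kappa$. For fixed $t'$ and $s$, we change variables from $x'$ to $y=\gamma_{z'}(t-s)$. H\"older's inequality then yields
\begin{align*}
\int_{B_3}\int_{t'}^t\tilde H(\gamma_{z'}(\tau),\tau)^{2\beta}d\tau\,dx'
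&\le C\int_0^5s^{-n\kappa}\int_{B_{5s^\kappa}(x)}\tilde H(y,t-s)^{2\beta}dy\,ds\\
&\le C\sum_{j\ge0}s_j^{-n\kappa}\,(s_j^\kappa)^{\frac{2\beta}{q'}}\,(s_j^{n\kappa+1})^{1-\frac{2\beta}{q'}}\\
&=C\sum_{j\ge0}s_j^\delta\le C.
\end{align*}
We integrate in $t'$ and use $|m^{-1}Z_0|\ge\theta/4$. This gives $z'\in m^{-1}Z_0$ with $\int_{t'}^t\tilde H(\gamma_{z'}(\tau),\tau)^{2\beta}d\tau\le C$.

For the curve $\tau\mapsto m\gamma_{z'}(\tau/m)$ on $[mt',mt]$, the integral in Lemma \ref{chain} is at most $Cm$. By \eqref{start}, $U(mx,mt)\ge ce^{-Cm}\ge e^{-K_0m}$. Thus $U\ge e^{-K_0m}$ on all of $\partial_p\cC_{am}$. Lemma \ref{basic}(ii), with constant $\eta$, extends this bound to $\cC_{am}\supset\cC_m$.
\end{proof}

\subsection{Equi-continuity up to $\partial_p\Omega_T$}

Let $u$ be as in Theorem \ref{T1}. We set $u:=g$ outside $\Omega_T$. Then $u$ is continuous in $\R^n\times(-\infty,T]$, and $\varphi\le u\le\psi$ there. Write $\|f\|:=\|f\|_{L^{\bar p}(\Omega_T)}$ and $\bar m_k:=1+m_k$. For a fixed $z_0\in\ol{\Omega_T}$, set
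\[
D_k(a):=B_{a\bar m_k2^{-k}}(x_0)\times(t_0-a\bar m_k4^{-k},t_0],
\]
\[
D_k:=D_k(36),\qquad\omega_k:=\osc_{D_k}u.
\]
Since $N-q<1$, we have $m_{k+1}\le\sqrt2\,m_k$. Hence
\[
D_{k+1}\subset D_k,\qquad D_{k+12}\subset D_k(1).
\]

The factor gained at each scale may tend to $1$. It is therefore important that the obstacles produce no additive error in the next lemma.

\begin{lem}\label{decay}
There are $\alpha>0$, $K=K(\Theta_0)\ge1$ and $k_0=k_0(\Theta_0,R_0)$ such that, if
\[
k\ge k_0,\qquad m_k\le2\log k,\qquad\omega_k>2\sigma(2^{-k/2})+2^{-\alpha k}\|f\|,
\]
then $\omega_{k+12}\le\big(1-\frac18e^{-K\bar m_k}\big)\omega_k$.
\end{lem}

\begin{proof}
By \eqref{mk},
\begin{equation}\label{mean}
\int_{D_k}\mu^q\,dz\le2^{kq}|D_k|+2^{k(q-N)}m_k^{n+1}\le C(n)\,2^{k(q-N)}\bar m_k^{n+1}.
\end{equation}
For large $k_0$, the $d$-diameter of $D_k$ is at most $2^{-k/2}<R_0$. Moreover, $|D_k|\le2^{-k}$ and $\|\mu\|_{L^q(D_k)}\le\e_0$. Set $2\alpha:=1/\hat p-1/\bar p$. Proposition \ref{corr} and H\"older's inequality give $w$ with
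\[
\cL^-_\mu w\ge|f|,\qquad0\le w\le C2^{-2\alpha k}\|f\|\quad\text{in }D_k.
\]
Write $\omega:=\omega_k$, $a:=\inf_{D_k}u$ and $b:=\sup_{D_k}u$, and set
\[
U_1:=\min\{u-a,\omega/4\},\qquad U_2:=\min\{b-u,\omega/4\}.
\]
The oscillations of $\varphi,\psi,g$ in $D_k$ are less than $\omega/2$.

We use the variables $(2^k(x-x_0),4^k(t-t_0))$. In them $D_k(s)$ becomes $\cC_{s\bar m_k}$. By \eqref{mean}, the $q$-th power of the new drift has integral at most $C(n)\bar m_k^{n+1}$ over $\cC_{36\bar m_k}$.

\underline{Case I: $D_k(6)\subset\Omega_T$.} Put $m:=\bar m_k$. In $D_k$ we have $\psi\ge b-\omega/2$ and $\varphi\le a+\omega/2$. Thus $u<\psi$ where $U_1<\omega/4$, and $u>\varphi$ where $U_2<\omega/4$. By Lemma \ref{basic}, both $U_1$ and $U_2$ are supersolutions of
\begin{equation}\label{ext}
\cL^+_\mu U+|f|=0
\end{equation}
in the interior of $D_k(6)$. At each point, one of them equals $\omega/4$. Hence one of them, which we call $U$, equals $\omega/4$ on at least half of $B_{2m}\times(-5m,-4m]$.

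\underline{Case II: $D_k(6)\not\subset\Omega_T$.} Put $m:=6\bar m_k$. In the new variables, either $B_{2m}\times(-5m,-4m]$ lies before the initial time, or $B_m$ contains a boundary point of the domain. By \eqref{H4}, in both cases the complement of $\Omega_T$ occupies a subset of this cylinder of measure at least $\Theta_0m^{n+1}$.

We have either $g\ge a+\omega/4$ in $D_k$, or $g\le b-\omega/4$ in $D_k$. In the first case take $U:=U_1$. Where $U<\omega/4$ we have $u<g\le\psi$, so such points lie in $\Omega_T\cap\{u<\psi\}$. Therefore $U=\omega/4$ outside $\Omega_T$, and $U$ is a supersolution of \eqref{ext} in the interior of $D_k$. In the second case the same is true of $U:=U_2$.

In Cases I and II alike, the function $4(U+w)/\omega$, written in the new variables, satisfies the hypotheses of Proposition \ref{growth}. With $K:=\max\{1,6K_0\}$ we obtain
\[
U\ge\frac\omega4e^{-K\bar m_k}-C2^{-2\alpha k}\|f\|\quad\text{in }D_k(1).
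\]
Now $e^{-K\bar m_k}\ge e^{-K}k^{-2K}$ and $2^{-\alpha k}\|f\|<\omega$. For large $k_0$, the right side is therefore at least $\frac\omega8e^{-K\bar m_k}$. The lemma follows because $D_{k+12}\subset D_k(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $t'\le t$, and we take $z_0=z$. Write $S:=S(r)$. If $S<2k_0+26$, the estimate follows from $|u|\le M$. Otherwise let $J$ be the largest integer with $2^{-J}>r$, and let $j:=\lceil S/2\rceil$. Then $z'\in D_J$, $J\ge S$ and $k_0\le j\le J-12$.

If $\omega_J\le2\sigma(2^{-j/2})+2^{-\alpha j}\|f\|$, we are done. If not, Lemma \ref{decay} applies to every $k\in[j,J-12]$ with $m_k\le2\log k$. The indices with $m_k>2\log k$ contribute at most $\sum k^{-2}\le2$ to $S$. Those outside $[j,J-12]$ contribute at most $S/2+12$. Hence
\[
\frac{e^{-K}}8\Big(\frac S2-14\Big)\le\sum_{k=j}^{J-12}\log\frac{\omega_k}{\omega_{k+12}}\le12\log\frac{2M}{\omega_J},
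\]
that is, $\omega_J\le CMe^{-cS}$.
\end{proof}

\section{Existence results}

The drift need not become small under parabolic scaling. We therefore localize in cylinders which are thin in time.

\begin{lem}\label{thin}
Let $s>p_1$, and suppose that $u\in C(\Omega_T)$ is not an $L^s$-viscosity supersolution of \eqref{PDE} in $\{u<\psi\}$. Then there are $z_0$ and $r,\delta\in(0,1)$ with the following property. For $0<\tau\le r^2$, the closure of $Q:=B_r(x_0)\times(t_0-\tau,t_0]$ lies in $\Omega_T\cap\{u<\psi\}$, and there is $\eta\in W^{2,1}_s(Q)$ such that
\begin{gather*}
\eta\le u\ \text{ on }\partial_pQ,\qquad\eta(z_0)=u(z_0)+\delta\tau,\\
\eta_t+F(z,D\eta,D^2\eta)-f\le\frac{2\delta\tau}r\,\mu\quad\text{a.e.\ in }Q.
\end{gather*}
\end{lem}

\begin{proof}
There are $z_0$, small $r,\theta>0$ and $\eta_0\in W^{2,1}_s(Q_r(z_0))$ such that $\eta_0\le u$, $\eta_0(z_0)=u(z_0)$, and the left side of \eqref{PDE} for $\eta_0$ is at most $-\theta$ a.e. Take $\delta:=\theta/(1+2n\Lambda)$ and
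\[
\eta:=\eta_0+\delta\big(\tau-\tau r^{-2}|x-x_0|^2+t-t_0\big).\qedhere
\]
\end{proof}

In the next two proofs we use Lemma \ref{basic}(i). We check only the supersolution property, since the other one is symmetric. It suffices to consider small $s>p_1$, because decreasing $s$ enlarges the class of test functions.

\begin{proof}[Proof of Proposition \ref{equiv}]
Let $p_1<s<\min\{\bar p,N\}$, and suppose that the property fails. Take $Q$ and $\eta$ from Lemma \ref{thin}, and translate $z_0$ to the origin. Choose smooth $\eta_k\to\eta$ in $W^{2,1}_s(Q)$, and set
\[
\phi_k:=\big((\eta_k)_t+F(z,D\eta_k,D^2\eta_k)-f\big)^+\one_Q\in L^{\bar p}.
\]
Since $\mu\in L^N$, we have $\limsup_k\|\phi_k\|_{L^s}\le2\delta\tau r^{-1}\|\mu\|_{L^s(Q)}$.

Let $\mathcal R\phi:=\mu\one_Q|D\cT\phi|$. For small $\tau$, the norm $\|\mu\|_{L^{\bar q}(Q)}$ is small. Proposition \ref{pucci} and the Sobolev embedding then give $\|\mathcal R\phi\|\le\frac12\|\phi\|$ both in $L^s$ and in $L^{\bar p}$. Adding a constant to $\sum_{i\ge0}\cT\mathcal R^i\phi_k$, we obtain $w_k\in W^{2,1}_{\bar p}(Q)$ with $\cL^-_\mu w_k\ge\phi_k$ and $0\le w_k\le C\|\phi_k\|_{L^s}$. Here $C$ is independent of $k$ and $\tau$. Lemma \ref{basic}(ii), with the exponent $\bar p$, gives
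\[
u\ge\eta_k-w_k-\|\eta_k-\eta\|_{L^\infty(Q)}\quad\text{in }Q.
\]
Evaluating at $z_0$ and letting $k\to\infty$, we get $1\le Cr^{-1}\|\mu\|_{L^s(Q)}$. This is false for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For large $k$, let $\Omega^k$ be the component of the set $\{x:\mathrm{dist}(x,\R^n\setminus\Omega)>1/k\}$ which contains a fixed point of $\Omega$. These domains exhaust $\Omega$. For $y\in\partial\Omega^k$, choose $y'\in\partial\Omega$ with $|y-y'|=1/k$. Then $B_{1/k}(y')$ is an exterior ball at $y$. If $r\le2/k$, its intersection with $B_r(y)$ contains a ball of radius $r/2$. If $r>2/k$, then $B_r(y)\supset B_{r/2}(y')$. Thus $\Omega^k$ satisfies the uniform exterior cone condition, and it satisfies \eqref{H4} with $2^{-n}\Theta_0$.

The operator $F_k(z,\xi,X):=F(z,\one_{\{\mu\le k\}}(z)\xi,X)$ satisfies \eqref{H2} with $\min\{\mu,k\}$, and hence with $\mu$. By Propositions \ref{bounded} and \ref{equiv}, the problem for $F_k$ in $\Omega^k\times(0,T]$ with data $f,\varphi,\psi,g$ has a solution $u_k$ in the $L^s$ sense for all $s>p_1$. Extend $u_k$ by $g$. By Theorem \ref{T1} and \eqref{series}, the functions $u_k-g$ are equi-continuous in $\ol{\Omega_T}$. A subsequence of $(u_k)$ converges uniformly to a function $u$, which satisfies \eqref{BC} and $\varphi\le u\le\psi$.

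Suppose that the supersolution property fails for some $s\in(p_1,N)$. Take $Q$ and $\eta$ from Lemma \ref{thin}, and fix $p_1<s'<s''<s$. Since $D\eta\in L^{s^*}$, \eqref{H1} implies $\mu|D\eta|\in L^{s''}(Q)$. We have
\[
\eta_t+F_k(z,D\eta,D^2\eta)-f\le\phi_k:=\frac{2\delta\tau}r\mu+\one_{\{\mu>k\}}\mu|D\eta|,
\]
and the last term tends to zero in $L^{s''}(Q)$. For small $\tau$, Proposition \ref{corr} applies in $Q$ with the pair $(s',s'')$. It gives $w_k\in W^{2,1}_{s'}(Q)$ with $\cL^-_\mu w_k\ge\phi_k$ and $0\le w_k\le C\|\phi_k\|_{L^{s''}(Q)}$. For large $k$ we have $\ol Q\subset\Omega^k\times(0,T]$ and $u_k<\psi$ in $\ol Q$. Hence
\[
u_k\ge\eta-w_k-\|u_k-u\|_{L^\infty(Q)}\quad\text{in }Q.
\]
At $z_0$, the limit $k\to\infty$ gives $1\le Cr^{-1}\|\mu\|_{L^{s''}(Q)}$. This is false for small $\tau$.
\end{proof}

\section{The optimal conditions on the drift}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
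The function $\tau^{-(N-q)/2}h(\tau)^{n+1}$ is eventually decreasing. Thus \eqref{dist} gives, for large $\tau$,
\[
\int_{\{\mu>\tau\}}\mu^q\,dz=\tau^q|\{\mu>\tau\}|+q\int_\tau^\infty s^{q-1}|\{\mu>s\}|\,ds\le C\tau^{q-N}h(\tau)^{n+1}.
\]
Hence $m_k\le C(n,q)h(\tau)$ for large $k$ and $2^k\le\tau\le2^{k+1}$. Take $K_1:=C(n,q)K$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T3}]
Let $\nu:=N-q$, and let $d_i$ be the integral of $\mu^N/W(\mu)$ over $\{2^i<\mu\le2^{i+1}\}$. Then
\[
m_k^{n+1}\le\sum_{i\ge k}2^{-(i-k)\nu}W(2^{i+1})d_i\le CW(4^k)\sum_{i\ge k}2^{-(i-k)\nu/2}d_i.
\]
Here we used $W(2^{i+1})\le W(4^k)$ for $i<2k$, and $W(2^{i+1})\le C2^{i\nu/4}\le C2^{(i-k)\nu/2}$ for $i\ge2k$. Consequently,
\begin{equation}\label{sum}
\sum_{k\ge1}\frac{m_k^{n+1}}{W(4^k)}\le CI_W(\mu).
\end{equation}

Let $S_J:=\sum_{k=1}^Je^{-Km_k}$, and let $m_1^*\le\dots\le m_J^*$ be the rearrangement of $m_1,\dots,m_J$. Then $ke^{-Km_k^*}\le S_J$. The weights $1/W(4^k)$ are nonincreasing, so this rearrangement does not increase the sum in \eqref{sum}. Therefore
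\[
\sum_{k=1}^J\frac{\big(\log^+(k/S_J)\big)^{n+1}}{W(4^k)}\le CK^{n+1}I_W(\mu).
\]
By monotonicity of $W$, condition (a) is equivalent to $\sum_k(\log k)^{n+1}/W(4^k)=\infty$. Under (a), it follows that $S_J\to\infty$, uniformly for $I_W(\mu)$ bounded. Theorems \ref{T1} and \ref{T2} give (b) and (c).

If $W(\tau)=O(\log\tau)$, then \eqref{sum} gives $\sum_{k\le J}m_k^{n+1}\le CI_W(\mu)J$. By Jensen's inequality, $S_J\ge cJ$. For $\sigma(r)=Cr^{\alpha_1}$, Theorem \ref{T1} is then a H\"older estimate.
\end{proof}

\subsection{Counterexamples}

In this subsection we take
\begin{gather*}
\Omega=B_1,\quad T=2,\quad f=0,\quad\varphi=-2,\quad\psi=2,\quad g=x_1,\\
F(z,\xi,X)=-\lambda\,\mathrm{Tr}X+\langle b(z),\xi\rangle,
\end{gather*}
and we write $s:=1-t$. The vector field $b$ carries two tubes of Petrovsky's type towards the point $(0,1)$.

\begin{lem}\label{tube}
Let $0<s_2<s_1<1$, and let $\ell\in C^1([s_2,s_1])$ satisfy $\ell\ge2n$ and $|s\ell'|\le\ell/8$. Put $\rho(s):=\sqrt{8\lambda s\ell(s)}$, and assume $3\rho(s_1)<1$. Define
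\[
b(x,t):=\mp2\rho'(s)e_1\quad\text{if }\ |x\mp2\rho(s)e_1|<\rho(s),\ \ s_2<s<s_1,
\]
and $b:=0$ elsewhere. Then \eqref{E}--\eqref{BC} has a unique $L^p$-viscosity solution $u\in C(\ol{\Omega_T})$. It satisfies $u(0,t)=0$ and
\begin{equation}\label{low}
u(2\rho(s_2)e_1,1-s_2)\ge\frac{\rho(s_1)}2\exp\Big(-\int_{s_2}^{s_1}e^{-\ell(s)/4}\,\frac{ds}s\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $0<\rho'<\rho/s$, so $b$ is bounded. Let $u$ be the strong solution of $u_t-\lambda\Delta u+\langle b,Du\rangle=0$ with the boundary values $x_1$. Then $|u|\le1$. By Lemma \ref{basic}, every $L^p$-viscosity solution of \eqref{E}--\eqref{BC} equals $u$, and one exists by Theorem \ref{T2}. By symmetry, $u$ is odd in $x_1$. Hence $u\ge0$ for $x_1\ge0$. Also $u=x_1$ for $s\ge s_1$.

Set
\[
\zeta:=\frac{|x-2\rho(s)e_1|^2}{8\lambda s},\qquad a(s):=\rho(s_1)\exp\Big(-\int_s^{s_1}e^{-\ell(s')/4}\,\frac{ds'}{s'}\Big),
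\]
and $v:=a(1-e^{\zeta-\ell})$. In the tube $\{\zeta<\ell\}$, the drift cancels the motion of the centre, and we compute
\[
v_t-\lambda\Delta v+\langle b,Dv\rangle=-\frac as\Big[e^{-\ell/4}(1-e^{\zeta-\ell})+e^{\zeta-\ell}\Big(\frac\zeta2+s\ell'-\frac n4\Big)\Big].
\]
The last parenthesis is at least $\zeta/2-\ell/4$. So the bracket is nonnegative if $\zeta\ge\ell/2$. If $\zeta<\ell/2$, the bracket is at least $\frac12e^{-\ell/4}-\frac\ell4e^{-\ell/2}\ge0$.

Thus $v$ is a subsolution in the tube. It vanishes on the lateral boundary of the tube, and $v\le\rho(s_1)\le u$ in the tube at $s=s_1$. By the maximum principle, $v\le u$ in the tube. On the axis $v\ge a/2$, which gives \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Suppose first that $\int^\infty e^{-h(\tau)}\frac{d\tau}\tau<\infty$. Since $\tau h'/h\to0$, this forces $h\to\infty$. For $\tau\ge\tau_1$ with $\tau_1$ large, the function $s(\tau):=h(\tau)/\tau^2$ decreases to zero, and $\tau s'/s\to-2$. Define $\ell$ on $(0,s_1]$, where $s_1:=s(\tau_1)$, by
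\[
\ell(s(\tau)):=4h(\tau).
\]
For large $\tau_1$, the hypotheses of Lemma \ref{tube} hold for every $s_2\in(0,s_1)$, and $\int_0^{s_1}e^{-\ell/4}\frac{ds}s<\infty$. Let $b$ be the field of that lemma with $s_2=0$, and let $\mu:=|b|$.

At $s=s(\tau)$ we have $\rho=\sqrt{32\lambda}\,h(\tau)/\tau$ and $\mu\le2\rho/s=2\sqrt{32\lambda}\,\tau$. Hence
\[
|\{\mu>2\sqrt{32\lambda}\,\tau\}|\le2|B_1|\rho(s(\tau))^ns(\tau)=C\tau^{-N}h(\tau)^{n+1}.
\]
It follows that
\begin{equation}\label{star}
|\{\mu>\tau\}|\le C_*(n,\lambda)\,\tau^{-N}h(\tau)^{n+1}\quad\text{for large }\tau.
\end{equation}

The operators corresponding to $s_2>0$ all satisfy \eqref{H2} with this $\mu$. By \eqref{low}, their solutions $u_{s_2}$ satisfy
\[
u_{s_2}(2\rho(s_2)e_1,1-s_2)-u_{s_2}(0,1-s_2)\ge c>0,
\]
while $\rho(s_2)\to0$ as $s_2\to0$. So they are not equi-continuous. By Lemma \ref{basic}(ii), a continuous $L^p$-viscosity solution for the full field $b$ would coincide with $u_{s_2}$ for $t\le1-s_2$. This contradicts its continuity at $(0,1)$.

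To finish, apply this construction to $K_2h$, where $K_2:=C_*^{-1/(n+1)}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T3}]
Suppose that (a) fails. We use the preceding construction with $h(\tau)=2\log\log\tau$. By \eqref{star},
\[
I_W(\mu)\le C+C\sum_{k\ge2}\frac{(\log k)^{n+1}}{W(2^k)}<\infty.
\]
Thus (b) and (c) fail.

Next suppose that $W(\tau)/\log\tau$ is unbounded as $\tau\to\infty$. For large integers $j$, choose $\tau_j\ge j$ with $\tau_{j+1}>\tau_j^{\,j}$ and $W(\tau_j)\ge2^j\log\tau_j$. Let $b_j$ and $u_j$ be given by Lemma \ref{tube} with
\[
\ell\equiv j,\qquad s_1=\tau_j^{-2},\qquad s_2=s_1^{\,j}.
\]
In the tubes, $|b_j|=\sqrt{8\lambda j/s}\ge\tau_j$. Hence
\[
I_W(|b_j|)\le\frac C{W(\tau_j)}\int_{s_2}^{s_1}\Big(\frac js\Big)^{N/2}(js)^{n/2}ds\le\frac{Cj^{n+2}\log\tau_j}{W(\tau_j)}\le Cj^{n+2}2^{-j}.
\]
The fields $b_j$ have disjoint supports, so $\mu:=\sum_j|b_j|$ satisfies $I_W(\mu)<\infty$. By \eqref{low}, for large $j$ the function $u_j$ changes by at least $s_2^{1/(2j)+e^{-j/4}}$ between two points at distance $2\rho(s_2)\le s_2^{1/4}$. Therefore the functions $u_j$ have no common H\"older modulus.
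\end{proof}

\section{Appendix: Strong supersolutions of extremal equations}

The solution of $\cL^-_0w=\phi\in L^{\hat p}$ has its gradient in $L^{\hat p^*}$. We show that a supersolution can do slightly better, at the cost of some integrability of $w_t$ and $D^2w$.

\begin{lem}\label{gain}
Let $p_1<p<\hat p<N$, and let $\rho>\hat p^*$ be sufficiently close to $\hat p^*$. For each $\phi\in L^{\hat p}(Q_1)$ there is $w\in W^{2,1}_p(Q_1)$ such that $\cL^-_0w\ge|\phi|$ a.e.\ and
\[
\|w\|_*:=\|w\|_{W^{2,1}_p(Q_1)}+\|Dw\|_{L^\rho(Q_1)}\le C\|\phi\|_{L^{\hat p}(Q_1)}.
\]
\end{lem}

\begin{proof}
It suffices to find $\delta>0$ such that, for $0<r\le1$ and $E\subset Q_1$ with $|E|\le r^N$, there is $w_E$ with
\begin{equation}\label{atom}
\cL^-_0w_E\ge\one_E\ \text{ in }Q_1,\qquad\|w_E\|_*\le Cr^{N/\hat p+\delta}.
\end{equation}
Indeed, let $\|\phi\|_{L^{\hat p}}=1$, and apply this to $E_j:=\{|\phi|>2^j\}$ with $r=2^{-j\hat p/N}$. Since $|\phi|\le1+\sum_{j\ge0}2^j\one_{E_j}$, the function $w:=t+\sum_{j\ge0}2^jw_{E_j}$ has the required properties.

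Choose $b\in(0,1)$ small, and then $a\in(0,b)$ small, so that
\begin{equation}\label{ab}
(1-b)\frac Np-3Na>\frac N{\hat p},\qquad b\Big(2-\frac N{\hat p}\Big)>(3N+2)a.
\end{equation}
Set $R:=r^{1-a}$ and $L:=r^{1-b}$, so that $r\le R\le L\le1$. Tile $\R^{n+1}$ by boxes $P=(x_P+(0,R]^n)\times(t_P,t_P+R^2]$. We call $P$ heavy if $|E\cap P|>r^{N+3Na}$. There are at most $r^{-3Na}$ heavy boxes. Let $E'$ be the part of $E$ outside them.

\emph{The set $E'$.} Let $h:=\cT\one_{E'}$. By Proposition \ref{pucci} and the Sobolev embedding,
\[
\|h\|_{W^{2,1}_p(Q_2)}+\|Dh\|_{L^{p^*}(Q_2)}\le Cr^{N/p},\qquad\osc_{Q_R(z)}h\le CR^{2-N/p}r^{N/p}
\]
for $z\in Q_1$. The cylinder $Q_R(z)$ meets at most $C(n)$ boxes. The interior estimate with $s=2N$, scaled to $Q_R(z)$, gives
\begin{align*}
|Dh(z)|&\le C\Big(R^{-1}\osc_{Q_R(z)}h+R^{1/2}|E'\cap Q_R(z)|^{\frac1{2N}}\Big)\\
&\le C\big(r^{1+aN/p^*}+r^{1+a}\big)\le Cr^{1+aN/p^*}.
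\end{align*}
By interpolation between $L^{p^*}$ and $L^\infty$,
\begin{equation}\label{light}
\|Dh\|_{L^\rho(Q_1)}\le Cr^{1+N/\rho+a(N/p^*-N/\rho)}.
\end{equation}

\emph{The heavy boxes.} Fix $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]^n$. Let $\vartheta_P$ increase linearly from $0$ to $1$ on $[t_P,t_P+R^2]$, decrease linearly to $0$ on the following interval of length $L^2$, and vanish elsewhere. Set
\[
v_P(x,t):=R^2\chi\Big(\frac{x-x_P}L\Big)\vartheta_P(t).
\]
Its support $S_P$ has measure at most $CL^N$, and
\[
\cL^-_0v_P\ge\one_P-C_1(R/L)^2\one_{S_P}.
\]
Hence $w_P:=v_P+\cT\big(C_1(R/L)^2\one_{S_P}\big)$ satisfies $\cL^-_0w_P\ge\one_P$ in $Q_1$. We estimate $v_P$ directly. For the second term we use Proposition \ref{pucci}, once with $s=p$ and once with $s^*=\rho$. This gives
\[
\|w_P\|_{W^{2,1}_p(Q_1)}\le CL^{N/p},\qquad\|Dw_P\|_{L^\rho(Q_1)}\le CR^2L^{N/\rho-1}.
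\]
Summing over the heavy boxes, we obtain
\begin{equation}\label{heavy}
\sum_P\|w_P\|_*\le Cr^{(1-b)N/p-3Na}+Cr^{1+N/\rho+b(1-N/\rho)-(3N+2)a}.
\end{equation}

At $\rho=\hat p^*$ we have $1+N/\rho=N/\hat p$. By \eqref{ab}, all exponents of $r$ in \eqref{light} and \eqref{heavy} are then larger than $N/\hat p$. This remains true for $\rho$ slightly larger. Thus $w_E:=h+\sum_Pw_P$ satisfies \eqref{atom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
We use the iteration of comparison functions from \cite{KS}. After extension by zero, translation and a fixed dilation, we may assume $Q=Q_1$. Define $q$ by $1/q=1/\hat p-1/\rho$. Then $q<N$, and $q>\max\{n+1,\hat p\}$ if $\rho$ is close to $\hat p^*$.

Set $\phi_0:=|\phi|$. Given $\phi_i$, take $w_i$ from Lemma \ref{gain}, and set $\phi_{i+1}:=\mu|Dw_i|$. For small $\e_0$, H\"older's inequality gives $\|\phi_{i+1}\|_{L^{\hat p}}\le\frac12\|\phi_i\|_{L^{\hat p}}$. Therefore $w:=\sum_iw_i$ satisfies $\|w\|_*\le C\|\phi\|_{L^{\hat p}}$ and
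\[
\cL^-_0w\ge\sum_{i\ge0}\phi_i\ge|\phi|+\mu|Dw|.
\]
Since $p>N/2$, the function $w$ is continuous in $\ol{Q_1}$ and $\|w\|_{L^\infty}\le C\|\phi\|_{L^{\hat p}}$. Adding the constant $\|w\|_{L^\infty}$ makes it nonnegative.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} P.~Bella and M.~Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021).
\bibitem{Ca} P.~Cardaliaguet, Weak solutions for first order mean field games with local coupling, in: Analysis and Geometry in Control Theory and its Applications, Springer, 2015.
\bibitem{C1} G.~Chen, Non-divergence parabolic equations of second order with critical drift in Lebesgue spaces, arXiv:1511.01215.
\bibitem{C2} G.~Chen, Non-divergence parabolic equations of second order with critical drift in Morrey spaces, arXiv:1602.00819.
\bibitem{CKS} M.~G.~Crandall, M.~Kocan and A.~\'Swi\c{e}ch, $L^p$-theory for fully nonlinear uniformly parabolic equations, Comm. Partial Differential Equations 25 (2000).
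\bibitem{DKL} H.~Dong, N.~V.~Krylov and X.~Li, On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains, St. Petersburg Math. J. 24 (2013).
\bibitem{D} L.~Duque, The double obstacle problem on non divergence form, arXiv:1709.07072.
\bibitem{I} M.~Ignatova, On the continuity of solutions to advection-diffusion equations with slightly super-critical divergence-free drifts, Adv. Nonlinear Anal. 3 (2014).
\bibitem{KS} S.~Koike and A.~\'Swi\c{e}ch, Maximum principle for fully nonlinear equations via the iterated comparison function method, Math. Ann. 339 (2007).
\bibitem{KST} S.~Koike, A.~\'Swi\c{e}ch and S.~Tateyama, Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications, Nonlinear Anal. 185 (2019); arXiv:1811.07510.
\bibitem{KT} S.~Koike and S.~Tateyama, On $L^p$-viscosity solutions of bilateral obstacle problems with unbounded ingredients, Math. Ann. 377 (2020).
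\bibitem{K1} N.~V.~Krylov, Some $L_p$-estimates for elliptic and parabolic operators with measurable coefficients, Discrete Contin. Dyn. Syst. Ser. B 17 (2012).
\bibitem{K2} N.~V.~Krylov, On a result of Jessica Lin, arXiv:1310.8322.
\bibitem{K3} N.~V.~Krylov, On diffusion processes with drift in a Morrey class containing $L_{d+2}$, arXiv:2104.05603.
\bibitem{L} J.~Lin, A quantitative regularity estimate for nonnegative supersolutions of fully nonlinear uniformly parabolic equations, arXiv:1305.7499.
\bibitem{Ma} J.~J.~Manfredi, Weakly monotone functions, J. Geom. Anal. 4 (1994).
\bibitem{P} I.~G.~Petrovsky, Zur ersten Randwertaufgabe der W\"armeleitungsgleichung, Compositio Math. 1 (1935).
\bibitem{SVZ} L.~Silvestre, V.~Vicol and A.~Zlato\v{s}, On the loss of continuity for super-critical drift-diffusion equations, Arch. Ration. Mech. Anal. 207 (2013).
\bibitem{T} S.~Tateyama, On $L^p$-viscosity solutions of parabolic bilateral obstacle problems with unbounded ingredients, J. Differential Equations 296 (2021). Theorem numbers refer to the arXiv version.
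\end{thebibliography}

\end{document}
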